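\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bs}{\backslash}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Signatures of $S^1$-Quotients by Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lott's formula for the signature of the orbit space
of a semifree circle action. The proof goes by cobordism to a free action and
uses no adiabatic limits.
\end{abstract}
\maketitle

\section{Introduction}

Hirzebruch's theorem computes the signature of a closed oriented Riemannian
manifold as the integral of its $L$-form \cite{Hirzebruch}. Atiyah, Patodi and
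Singer showed that a boundary contributes a spectral correction, the
eta-invariant \cite{APS1}. Lott found a formula of the same shape for orbit
spaces of circle actions \cite{Lott}. There the part of the boundary is played
by the fixed-point-set, which can have any even codimension.

Let $M$ be a closed oriented manifold of dimension $4k+1$ with a smooth
$S^1$-action, and let $\sigma_{S^1}(M)$ be Lott's equivariant signature, which
is recalled in Subsection \ref{homotopy}. The action is semifree if it is free
outside of the fixed-point-set $M^{S^1}$. In this paper we give a new proof of
the following result.

\begin{theorem}[{\cite[Theorem 1]{Lott}}] \label{main}
The integer $\sigma_{S^1}(M)$ is preserved by oriented $S^1$-homotopy
equivalences. If the action is semifree then for every invariant Riemannian
metric on $M$,
\begin{equation} \label{formula}
\sigma_{S^1}(M) = \int_{S^1 \bs M} L\big(T(S^1 \bs M)\big)
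+ \eta\big(M^{S^1}\big).
\end{equation}
Here the $L$-form of the quotient metric is integrated over
$S^1 \bs (M - M^{S^1})$, the integral converges absolutely, and $\eta$ is the
eta-invariant of the tangential signature operator.
\end{theorem}

The substance of the theorem is (\ref{formula}). Lott proves it by removing a
tube of radius $r$ around $M^{S^1}$, applying the Atiyah-Patodi-Singer theorem
with its second fundamental form term, and letting $r \to 0$. The boundary of
the tube is a collapsing bundle of complex projective spaces. The limit of its
eta-invariant is given by Dai's adiabatic limit theorem \cite{Dai}, which
extends work of Bismut and Cheeger \cite{BC}. One must then show that the
transgression term, the eta-form and Dai's spectral sequence correction all
vanish, and pass from a model metric to a general one. Orduz gives a detailed
account of this proof in \cite[Chapter 3]{Orduz1}. When the quotient is a Witt
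space he also identifies $\sigma_{S^1}(M)$ with an index, again by way of Dai's
theorem \cite{Orduz1,Orduz2}. We know of no earlier proof of (\ref{formula})
that avoids adiabatic limits.

Our proof never considers a differential operator on the quotient or on the
boundary of a tube. Suppose first that $M$ bounds a semifree $S^1$-manifold
$W$. Novikov additivity and Stokes' theorem, applied to a blow-up of
$S^1 \bs W$, give
\begin{equation} \label{two}
\sigma_{S^1}(M) = -\,\sigma\big(W^{S^1}\big), \qquad
\int_{S^1 \bs M} L\big(T(S^1 \bs M)\big)
= -\int_{W^{S^1}} L\big(TW^{S^1}\big).
\end{equation}
So in this case (\ref{formula}) is the Atiyah-Patodi-Singer formula for the
smooth manifold $W^{S^1}$, whose boundary is $M^{S^1}$. In general, a multiple
of $M$ is cobordant to a free action, for which (\ref{formula}) is Hirzebruch's
theorem.

Several of the ingredients are borrowed. The argument for homotopy invariance
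in Subsection \ref{homotopy} is Lott's. The facts about projective bundles in
Subsection \ref{projective} adapt arguments of Chern-Hirzebruch-Serre
\cite{CHS} and Borel-Hirzebruch \cite{BH}. In Subsection \ref{semifree} we
extend a Levi-Civita connection to a blow-up; results of this kind for edge
metrics are in \cite{AG,CM}. The cobordism in Subsection \ref{cobordisms} is
the construction of Conner and Floyd \cite{CF}, carried over to semifree circle
actions by Uchida \cite{Uchida}. Kawakubo and Uchida proved the analog of
(\ref{two}) for ordinary signatures, namely that a closed semifree
$S^1$-manifold has the same signature as its fixed-point-set \cite{KU}. The
idea of studying an eta-invariant by making a multiple of the manifold bound
goes back to \cite{APS2}. The first identity in (\ref{two}) appears in
\cite[Section 2.3]{Lott}, up to orientation conventions, as another
application of Dai's work. We use no result of \cite{Lott}.

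\section{The Signature Formula}

\subsection{$S^1$-Homotopy Invariance} \label{homotopy}

We take $S^1 = \R/2\pi\Z$ and write $X$ for the generator of any $S^1$-action.
A form is basic if it is invariant and is annihilated by $i_X$. Let $A^*(M)$ be
the complex of basic forms on $M$ that vanish near $M^{S^1}$. Choose an
invariant $1$-form $\theta$ on $M - M^{S^1}$ with $\theta(X) = 1$, and put
\begin{equation}
I_M(\omega) = \int_M \theta \wedge \omega, \qquad \omega \in A^{4k}(M).
\end{equation}
A top-degree form that is annihilated by $i_X$ vanishes wherever $X \neq 0$.
Hence $\theta \wedge \omega$ does not depend on $\theta$. For the same reason,
as $i_X d\theta = 0$, we have $I_M(d\alpha) = \int_M d\theta \wedge \alpha = 0$
for $\alpha \in A^{4k-1}(M)$.

\begin{definition}
$\sigma_{S^1}(M)$ is the signature of the possibly degenerate symmetric form
$I_M(\omega_1 \wedge \omega_2)$ on $\HH^{2k}(A^*(M))$.
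\end{definition}

\begin{proposition} \label{invariance}
If $f : M \to M'$ is an oriented $S^1$-homotopy equivalence then
$\sigma_{S^1}(M) = \sigma_{S^1}(M')$.
\end{proposition}
\begin{proof}
We may take all equivariant maps and homotopies to be smooth
\cite[Section VI.4]{Bredon}. They send fixed points to fixed points. Hence
pullbacks, and the de Rham homotopy operators
$\omega \mapsto \int_0^1 i_{\partial_t} h^*\omega \, dt$, preserve the
complexes $A^*$. So $f^*$ is an isomorphism on their cohomology rings. If
$\omega \in A^{4k}(M')$ then $f^*\theta'$ is defined near the support of
$f^*\omega$ and takes the value $1$ on $X$. Thus
$I_M(f^*\omega) = \int_M f^*(\theta' \wedge \omega) = I_{M'}(\omega)$.
\end{proof}

\subsection{Classical Results}

Boundaries are oriented with the outward normal first, and Riemannian metrics
are products near boundaries. For a compact oriented manifold $Y$, we let
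$\sigma(Y)$ be the signature of the cup product on the middle degree of
$\HH^*(Y, \partial Y; \R)$ if $4 \mid \dim Y$, and zero otherwise. We write
$L(\nabla)$ for the Hirzebruch $L$-form of a connection $\nabla$, and $L(TY)$
for that of the Levi-Civita connection. We will use the following four results.

\medskip\noindent
{\bf A.} \cite[Theorem 4.14]{APS1} If $Y$ is a compact oriented Riemannian
manifold of even dimension then
\begin{equation} \label{aps}
\sigma(Y) = \int_Y L(TY) - \eta(\partial Y).
\end{equation}
All three terms vanish if $\dim Y \equiv 2 \pmod 4$. For closed $Y$ this is
Hirzebruch's theorem.

\medskip\noindent
{\bf B.} \cite{Thom}, \cite[Proposition 7.1]{AS} The signature of an oriented
boundary is zero. The signature is additive when two compact oriented manifolds
are glued along their whole boundaries.

\medskip\noindent
{\bf C.} \cite{Thom,CF} The rational homology of a CW-complex $Z$ is spanned by
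images of fundamental classes of closed oriented manifolds, and
$\Omega^{SO}_*(Z) \otimes \Q \cong \HH_*(Z; \Q) \otimes \Omega^{SO}_*$. The
ring $\Omega^{SO}_* \otimes \Q$ lives in degrees divisible by four. In
particular, $\Omega^{SO}_j(BU(n))$ is a torsion group for odd $j$.

\medskip\noindent
{\bf D.} \cite{NR} A Hermitian vector bundle with unitary connection is locally
a pullback of the tautological bundle on a complex Grassmannian, with its
standard connection.

\subsection{Projective Bundles} \label{projective}

Let $E$ be a Hermitian vector bundle of rank $n \geq 1$ over a compact oriented
manifold $Y$. Let $q : S(E) \to Y$ be its sphere bundle and let
$p : P(E) \to Y$ be its projectivization $S^1 \bs S(E)$. We orient $P(E)$ using
$Y$ and the complex orientation of the fibers, and write $p_*$ for integration
over the fibers. Put $\epsilon_n = 1$ if $n$ is odd and $\epsilon_n = 0$ if $n$
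is even.

\begin{lemma} \label{mult}
$\sigma(P(E)) = \epsilon_n \, \sigma(Y)$.
\end{lemma}
\begin{proof}
We may assume that $\dim P(E) = 4l$, as otherwise both sides vanish. Let
$x \in \HH^2(P(E))$ be the hyperplane class. By the Leray-Hirsch theorem,
\begin{equation}
\HH^{2l}(P(E), \partial P(E))
= \bigoplus_{i=0}^{n-1} \HH^{2l-2i}(Y, \partial Y) \, x^i.
\end{equation}
The pairing of $a x^i$ with $b x^j$ is $\int_Y a \, b \, p_*(x^{i+j})$. It only
depends on the images of $a$ and $b$ in $\HH^*(Y)$. So $\sigma(P(E))$ is the
signature of the induced form on $\bigoplus_i U_i$, where $U_i$ is the image of
$\HH^{2l-2i}(Y, \partial Y)$ in $\HH^{2l-2i}(Y)$.

The $(i,j)$-block of this form is zero if $i+j < n-1$. If $i + j = n-1$ then it
is the intersection pairing of $Y$, which is perfect on $U_i \times U_j$ by
Lefschetz duality. Hence the form stays nondegenerate when the blocks with
$i+j > n-1$ are multiplied by $t \in [0,1]$, and we can compute its signature
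at $t = 0$. There each summand $U_i \oplus U_{n-1-i}$ with $2i < n-1$ is
hyperbolic. What remains is zero if $n$ is even, and is the middle-degree
intersection form of $Y$ if $n$ is odd.
\end{proof}

Now give $E$ a unitary connection $\nabla$. Let $J$ be the complex structure of
$E$, let $\langle \cdot, \cdot \rangle$ be its real inner product and let $v$
be the tautological section of $q^*E$. Let $\Pi$ be orthogonal projection onto
the real subbundle $(Jv)^\perp$ of $q^*E$. Define a $1$-form on $S(E)$ and a
connection on $(Jv)^\perp$ by
\begin{equation} \label{model}
\theta_0 = \langle Jv, \nabla v \rangle, \qquad
D^E s = \Pi\big(\nabla s - \theta_0 \, Js\big).
\end{equation}
The connection $D^E$ is $S^1$-invariant. We have $\theta_0(X) = 1$, and an
invariant section $s$ satisfies $\nabla_X s = Js$, so $D^E_X s = 0$. Hence
$D^E$ descends to a connection, also denoted by $D^E$, on the bundle
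$K = S^1 \bs (Jv)^\perp$ over $P(E)$. The splitting
$(Jv)^\perp = \R v \oplus (\C v)^\perp$ shows that $K$ is the sum of a trivial
line and the vertical tangent bundle of $p$.

\begin{lemma} \label{fiber}
$p_* L(D^E) = \epsilon_n$, as differential forms on $Y$.
\end{lemma}
\begin{proof}
The construction commutes with pullbacks, so by (D) we may assume that $E$ is
the tautological bundle on a Grassmannian $G$. Then
$\alpha = p_* L(D^E) - \epsilon_n$ is invariant under the unitary group.
Invariant forms on a compact symmetric space are harmonic, so it suffices to
show that $[\alpha] = 0$.

Let $f : B \to G$ be a smooth map from a closed oriented manifold. The tangent
bundle of $P(f^*E)$ is stably the sum of the pullbacks of $TB$ and $K$. By
Hirzebruch's theorem and Lemma \ref{mult},
\begin{equation} \label{test}
\int_B L(TB) \wedge f^*\alpha = \sigma(P(f^*E)) - \epsilon_n \, \sigma(B) = 0.
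\end{equation}
Suppose that $[\alpha] \neq 0$, and let $d$ be the lowest degree in which it is
nonzero. By (C), we can choose $f$ with $\dim B = d$ and
$\int_B f^*\alpha \neq 0$. By the minimality of $d$, this integral is the
left-hand side of (\ref{test}), which is a contradiction.
\end{proof}

\subsection{Semifree Actions} \label{semifree}

A connected component of $M$ that is pointwise fixed contributes zero to each
term of (\ref{formula}), so from now on we exclude such components.

Let $V$ be a compact oriented manifold, possibly with boundary, with a semifree
action and an invariant metric. A component $Y$ of $V^{S^1}$ is totally
geodesic. As the action is semifree, $S^1$ acts on the normal bundle $E$ of $Y$
by $e^{tJ}$, for a parallel orthogonal complex structure $J$. So along $Y$,
\begin{equation} \label{along}
TV = TY \oplus E, \qquad \nabla = \nabla^{TY} \oplus \nabla^E, \qquad
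\nabla X = 0 \oplus J.
\end{equation}

Let $\beta : \widetilde{V} \to V$ be the real blow-up along $V^{S^1}$. That is,
we replace a tubular neighborhood of each $Y$ by $[0, \delta) \times S(E)$,
with $\beta(r,v) = \exp(rv)$. The action lifts to a free action on
$\widetilde{V}$. Put $\overline{V} = S^1 \bs \widetilde{V}$. It is a compact
manifold with a boundary face $P(E)$ for each $Y$. If $V$ has a boundary then
it has the further face $\overline{\partial V}$, which meets the others in
corners.

We orient $\overline{V}$ so that $X$, followed by an oriented basis for
$\overline{V}$, is an oriented basis for $V$. We orient $Y$ oppositely to the
orientation determined by $V$ and the complex structure of $E$. Then $P(E)$ is
oriented as the boundary of a tube around $Y$ in $S^1 \bs V$, which is the
convention of \cite{Lott}. With these choices,
\begin{equation} \label{boundary}
\partial\big(V^{S^1}\big) = (\partial V)^{S^1}, \qquad
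\partial \overline{V}
= -\Big(\, \overline{\partial V} \cup \bigcup_Y P(E) \Big).
\end{equation}

For a closed manifold $M$ of dimension $4k+1$, the complex $A^*(M)$ consists of
the compactly-supported forms on the interior of $\overline{M}$, and $I_M$ is
$2\pi$ times the integral over $\overline{M}$. Hence
\begin{equation} \label{sig}
\sigma_{S^1}(M) = \sigma\big(\overline{M}\big).
\end{equation}

The next proposition holds for any invariant metric. In particular, it shows
that the integral in (\ref{formula}) converges absolutely.

\begin{proposition} \label{extend}
The $L$-form of the quotient metric on $S^1 \bs (V - V^{S^1})$ extends to a
smooth closed form $\Lambda_V$ on $\overline{V}$. Its pullback to the face
$P(E)$ is $p^*L(TY) \wedge L(D^E)$.
\end{proposition}
\begin{proof}
On $V - V^{S^1}$, put $\theta = \langle X, \cdot \rangle / |X|^2$ and let $\Pi$
be orthogonal projection onto $X^\perp$. The tangent bundle of the quotient
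pulls back to $X^\perp$, and its Levi-Civita connection pulls back to
\begin{equation} \label{connection}
D_w s = \Pi\big(\nabla_w s - \theta(w) \, \nabla_s X\big).
\end{equation}
It is enough to check this when $s$ is invariant. For $w \perp X$ it is the
usual formula for a Riemannian submersion. For $w = X$ both sides vanish, as
$\nabla_X s - \nabla_s X = [X, s] = 0$.

The connection $\nabla$ and the endomorphism $\nabla X$ pull back smoothly to
$\beta^*TV$. We claim that $\Pi$ and $\theta$ also extend smoothly to
$\widetilde{V}$. Take $v \in S(E)$ and $w \in T_v S(E)$. Along the geodesic
$r \mapsto \exp(rv)$, both $X$ and $d\beta(w)$ are Jacobi fields. We have
$X(0) = 0$, so the Jacobi equation gives $X''(0) = 0$. By (\ref{along}), in a
parallel frame along the geodesic,
\begin{equation} \label{taylor}
X = r \, Jv + O(r^3), \qquad
d\beta(w) = dq(w) + r \, \nabla^E_w v + O(r^2).
\end{equation}
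Thus $X/r$ is a smooth section of $\beta^*TV$ which equals $Jv$ at $r = 0$.
Hence $\Pi$ extends, and so does the positive function $|X|^2/r^2$, with value
$1$ at $r=0$. Since $Jv$ is orthogonal to $dq(w) \in TY$, equation
(\ref{taylor}) also gives
\begin{equation}
\langle X, d\beta(w) \rangle = r^2 \, \theta_0(w) + O(r^3).
\end{equation}
Moreover $\langle X, d\beta(\partial_r) \rangle = 0$, as $r$ is invariant and
its gradient is $d\beta(\partial_r)$. So the smooth $1$-form
$\beta^*\langle X, \cdot \rangle$ is divisible by $r^2$. It follows that
$\theta$ extends smoothly, with pullback $\theta_0$ on $S(E)$. This proves the
claim.

Therefore $D$ extends to a smooth connection on the subbundle
$\mathrm{Im}(\Pi)$ of $\beta^*TV$. Over $S(E)$ this subbundle is
$q^*TY \oplus (Jv)^\perp$. Comparing (\ref{connection}) and (\ref{along}) with
(\ref{model}), the connection there is $q^*\nabla^{TY} \oplus D^E$. The closed
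form $L(D)$ is basic on $\widetilde{V}$ by continuity, and it descends to the
required form $\Lambda_V$.
\end{proof}

\subsection{Cobordisms} \label{cobordisms}

\begin{proposition} \label{bounding}
Let $W$ be a compact oriented semifree $S^1$-manifold of dimension $4k+2$ with
an invariant metric. Then (\ref{two}) and (\ref{formula}) hold for
$M = \partial W$.
\end{proposition}
\begin{proof}
Let $Y$ run over the components of $W^{S^1}$, with normal bundles $E$ of
complex rank $n = n(Y)$. By (\ref{boundary}), the closed manifold
$\overline{M} \cup \bigcup_Y P(E)$ is an oriented boundary, after rounding
corners. So (\ref{sig}), (B) and Lemma \ref{mult} give
\begin{equation}
\sigma_{S^1}(M) = -\sum_Y \sigma(P(E)) = -\sum_Y \epsilon_n \, \sigma(Y).
\end{equation}
As the metric is a product near $M$, the form $\Lambda_W$ pulls back to
$\Lambda_M$ on $\overline{M}$. So Stokes' theorem on $\overline{W}$,
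Proposition \ref{extend} and Lemma \ref{fiber} give
\begin{equation} \label{stokes}
\int_{\overline{M}} \Lambda_M
= -\sum_Y \int_{P(E)} p^*L(TY) \wedge L(D^E)
= -\sum_Y \epsilon_n \int_Y L(TY).
\end{equation}
If $n$ is even then $\dim Y = 4k+2-2n \equiv 2 \pmod 4$, so $\sigma(Y)$ and
$\int_Y L(TY)$ vanish. We may thus drop the factors $\epsilon_n$, which proves
(\ref{two}). The metric on $Y$ is a product near $\partial Y$, so (\ref{aps})
gives
\begin{equation}
\sigma_{S^1}(M) - \int_{\overline{M}} \Lambda_M
= \sum_Y \Big( \int_Y L(TY) - \sigma(Y) \Big)
= \sum_Y \eta(\partial Y) = \eta\big(M^{S^1}\big). \qedhere
\end{equation}
\end{proof}

We write $mM$ for the disjoint union of $m$ copies of $M$.

\begin{lemma} \label{tofree}
Let $M$ be a closed oriented semifree $S^1$-manifold of odd dimension. For some
$m \geq 1$, there is a compact oriented semifree $S^1$-manifold $W$ with
$\partial W = mM \sqcup M_0$, where the action on $M_0$ is free.
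\end{lemma}
\begin{proof}
Each component $F$ of $M^{S^1}$ has odd dimension and a complex normal bundle
$N$. By (C), there is an $m \geq 1$ such that for each $F$, the union of $m$
copies of $(F, N)$ bounds a compact oriented manifold $Y$ with a Hermitian
vector bundle $E$. Let $S^1$ act on the unit disk bundle of $E$ by scalar
multiplication. The part of this disk bundle over $\partial Y$ is equivariantly
diffeomorphic to a closed tubular neighborhood of $mF$ in $mM$. For each $F$,
attach the disk bundle to $[0,1] \times mM$ along this neighborhood in
$\{0\} \times mM$, and round the corners equivariantly. The result $W$ is
oriented and semifree. Its boundary consists of $\{1\} \times mM$ and a
manifold $M_0$, which is obtained from $\{0\} \times mM$ by replacing the tubes
around the fixed points with the sphere bundles $S(E)$. The action on $M_0$ is
free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
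Homotopy invariance is Proposition \ref{invariance}, and the convergence of the
integral follows from Proposition \ref{extend}. For a semifree action with an
invariant metric, let $\Delta(M)$ be the difference of the two sides of
(\ref{formula}). It is additive under disjoint unions. Take $W$ as in Lemma
\ref{tofree}. Using an equivariant collar and averaging, extend the given
metric on $mM$ to an invariant metric on $W$ which is a product near
$\partial W$. By Proposition \ref{bounding},
\begin{equation}
m \, \Delta(M) + \Delta(M_0) = 0.
\end{equation}
As $S^1 \bs M_0$ is a closed manifold, Hirzebruch's theorem says that
$\Delta(M_0) = 0$. Hence $\Delta(M) = 0$.
\end{proof}

\section{Remarks}

\noindent
1. The only spectral input in the proof is (\ref{aps}), for smooth manifolds
with a product metric near the boundary. This much is needed, since Theorem
\ref{main} contains it. Indeed, if $\dim Y = 4k$ and
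$M = \partial(D^2 \times Y)$ then $\overline{M}$ is a copy of $Y$, the
fixed-point-set is its boundary with the opposite orientation, and
(\ref{formula}) becomes (\ref{aps}) \cite[Section 2.3]{Lott}.

\medskip\noindent
2. In comparison with \cite{Lott}, Lemma \ref{mult} takes the place of the
vanishing of Dai's correction term. Lemma \ref{fiber} takes the place of the
vanishing of the eta-form and of the transgression term. Like those vanishing
results, it rests on the compactness of the structure group. The passage from a
model metric to a general one is replaced by the expansion (\ref{taylor}).

\medskip\noindent
3. The paper \cite{Lott} also contains an orbifold version of (\ref{formula})
for actions that are not semifree, and results on the $\widehat{A}$-genus and
on higher signatures. These are separate from Theorem \ref{main}, and we have
not treated them.

\end{document}
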